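# Optimal complementation of Emerson–Lei elevator automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexaj, Havlena, Lengál, Li and Mazzocchi complement an $n$-state Emerson–Lei elevator automaton with $\ell$ acceptance atoms using $3\ell\cdot 2^{(2\ell+3)n}$ states. We reduce the base of this exponential from $8\cdot4^\ell$ to its optimal value, which is at most $3^{\ell/3}+3$. For every fixed unate acceptance condition, which includes all the standard conditions, we determine the worst-case size of a Büchi complement up to a constant factor. For example, it is $\Theta((p+3)^n)$ for $p$ Streett pairs and $\Theta((2^p+2)^n)$ for $p$ Rabin pairs. These bases remain optimal when the complement may use an arbitrary acceptance condition.

## 1. Setting and previous results

Let $\Gamma$ be a finite set of colours. An *Emerson–Lei condition* $\alpha$ is a formula built with $\wedge$ and $\vee$ from atoms $\mathrm{Inf}(c)$ and $\mathrm{Fin}(c)$, where $c\in\Gamma$. Atoms are counted with multiplicity. A set $X\subseteq\Gamma$ is *accepting* if it satisfies $\alpha$ when $\mathrm{Inf}(c)$ means $c\in X$ and $\mathrm{Fin}(c)$ means $c\notin X$. Otherwise it is *rejecting*. We assume that both kinds of sets exist, since otherwise the subset construction suffices for complementation.

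Automata are nondeterministic, and each transition carries a set of colours. The *limit set* of an infinite path is the set of colours it sees infinitely often. The path is accepting if its limit set is.

A transition is *internal* if both its ends lie in the same strongly connected component. Following [1], an automaton is an *elevator automaton* if each component $R$ is of one of three kinds:

- *deterministic*: each state of $R$ has at most one internal transition on each letter;
- *inherently weak*: either all infinite paths in $R$ are accepting or none is;
- *generalized co-Büchi*: on subsets of the set $\Gamma_R$ of colours occurring in $R$, the condition $\alpha$ is equivalent to a disjunction of Fin atoms.

Let $C_\alpha(n)$ be the least $N$ such that every $n$-state elevator automaton with condition $\alpha$ has a complement Büchi automaton with at most $N$ states.

**Previous upper bounds.** Elevator Büchi automata were introduced in [5]. Their best known complementation bound is $O(4^n)$ [4], extending the NCSB construction for semi-deterministic automata [2]. For richer conditions the best known bounds are those of [1]. They are $3\ell\cdot2^{(2\ell+3)n}$ for $\ell$ atoms, together with the specialized bounds whose bases appear in the table below.

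**Previous lower bounds.** Boker, Kupferman and Rosenberg [3] proved an $\Omega(3^n)$ bound for translating universal Büchi automata into nondeterministic ones. This is the problem of complementing co-Büchi automata. I know of no earlier lower bound with the correct base for any row of the table.

## 2. New results

Let $\gamma(\ell)$ be the largest product of positive integers with sum $\ell$. Every positive integer $h$ satisfies $h\le 3^{h/3}$. Hence $\gamma(\ell)\le3^{\ell/3}$, with equality when $3$ divides $\ell$.

**Theorem 1.** Let $\ell\ge1$ and $\gamma=\gamma(\ell)$.

1. Every condition $\alpha$ with $\ell$ atoms satisfies $C_\alpha(n)\le\gamma(\gamma+1)(\gamma+3)^n$.
2. Some condition $\alpha$ with $\ell$ atoms satisfies $C_\alpha(n)\ge\frac12(\gamma+3)^{n-1}$ for all $n\ge2$.
3. Both statements also hold for conditions of any length over $k\ge1$ colours, with $\gamma$ replaced by $2^{k-1}$.

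The worst case is therefore $(\gamma(\ell)+3)^{n+O(1)}$, uniformly in $n$ and $\ell$. The upper bound is smaller than $3\ell\cdot2^{(2\ell+3)n}$ for all $n,\ell\ge1$, because $\gamma(\gamma+1)(\gamma+3)\le8\gamma^3\le8\cdot3^\ell$.

The second theorem treats conditions individually and uses two parameters.

Say that $E\subseteq\Gamma$ *certifies* $X\subseteq\Gamma$ if $X\cap E=\emptyset$ and every $Y$ with $X\subseteq Y\subseteq\Gamma\setminus E$ is rejecting. A *cover* is a family $\mathcal E$ of subsets of $\Gamma$ that contains $\emptyset$ and contains a certificate for every rejecting set. Covers exist, because $\Gamma\setminus X$ certifies a rejecting set $X$. The **width** $w=w(\alpha)$ is the least size of a cover.

For $M\subseteq\Gamma$, let $\mathrm{Max}(M)$ be the family of inclusion-maximal accepting subsets of $M$. Put $\mu=\mu(\alpha)=\max_M|\mathrm{Max}(M)|$.

A condition is *unate* if no colour occurs in both an Inf atom and a Fin atom.

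**Theorem 2.** Every condition $\alpha$ satisfies $C_\alpha(n)\le\mu w(w+2)^n$. If $\alpha$ is unate, then for all $n\ge2$,
$$\tfrac12(w+2)^{n-1}\ \le\ C_\alpha(n)\ \le\ \mu w\,(w+2)^n .$$
The lower bound also holds for generalized Büchi complements with any number of acceptance sets. For complements with an arbitrary acceptance condition, it holds after division by $n^{w}$.

Section 5 computes the width and gives the following bases of the exponential in $n$.

| Condition | Base in [1] | Optimal base |
|---|---|---|
| Büchi | $4$ (from [4]) | $4$ |
| Generalized Büchi, $m$ sets | $m+3$ | $m+3$ |
| One generalized Rabin pair, $m$ Inf atoms | $m+5$ (semi-deterministic input) | $m+3$ |
| Rabin, $p$ pairs | $4\cdot8^p$ | $2^p+2$ |
| Generalized Rabin, $p$ pairs with $m$ Inf atoms each | $4\cdot8^{mp}$ | $(m+1)^p+2$ |
| Streett, $p$ pairs | $4p\cdot4^p$ | $p+3$ |
| Generalized Streett, $p$ pairs with $m$ Fin atoms each | $4p\cdot4^{mp}$ | $p+3$ |
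| Parity (min-odd), $2p$ priorities | $4\cdot8^p$ | $p+3$ |
| Emerson–Lei, $\ell$ atoms (worst case) | $8\cdot4^\ell$ | $\gamma(\ell)+3$ |

In the first two rows only the lower bound is new. In the other rows both bounds are new.

**Credit for techniques.** The upper bound uses Miyano–Hayashi breakpoints [8], guessed safe runs [2], and a shared round-robin breakpoint [1, 4]. Certificates are related to the minimal-model labels used in [6] for conditions without Fin atoms. The saving comes from guessing, for each run, only which colours it avoids.

The lower bound follows the cycle-splicing approach of Michel [7] and the full-automata technique of Yan [9]. Its key step is Lemma 7, which shows that the cost of the breakpoint must be paid in addition to the cost of the labels.

## 3. The upper bound

**Proposition 3.** Every $n$-state elevator automaton has a complement Büchi automaton with at most $\mu w(w+2)^n$ states.

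*Proof.* Let $\mathcal A$ have state set $Q$, initial set $I$ and transition relation $\delta$. Fix a cover $\mathcal E$ of size $w$.

**Tests.** For a component $R$ and $A\subseteq\Gamma$, let $R[A]$ be the set of internal transitions of $R$ whose colours all lie in $A$. For each $E\in\mathcal E$, define a list $\mathcal D(R,E)$ of at most $\mu$ sets of transitions.

If $R$ is deterministic, the list consists of the sets $R[A]$ with $A\in\mathrm{Max}(\Gamma\setminus E)$.

If $R$ is not deterministic, the list is empty for $E\ne\emptyset$. For $E=\emptyset$ it is defined as follows.

- If $R$ is inherently weak, the list consists of $R[\Gamma]$ when the paths of $R$ accept, and is empty when they reject.
- Otherwise $R$ is generalized co-Büchi, and the list consists of the sets $R[A]$ with $A\in\mathrm{Max}(\Gamma_R)$.

In the last case, every subset of an accepting subset of $\Gamma_R$ is accepting. So every component $R$ that is not deterministic has the following property:

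> (∗) An infinite path in $R$ is accepting if and only if it eventually stays within one member of $\mathcal D(R,\emptyset)$.

A *test* is a pair $(E,j)\in\mathcal E\times\{1,\dots,\mu\}$. Let $D_{E,j}$ be the union, over all $R$, of the $j$-th member of $\mathcal D(R,E)$, when that member exists. Order the $\mu w$ tests cyclically.

**The automaton.** A *labelling* is a partial map $\lambda:Q\rightharpoonup\mathcal E$ that takes nonempty values only in deterministic components. Write $\lambda\xrightarrow{\sigma}\lambda'$ if:

- $\operatorname{dom}\lambda'=\delta(\operatorname{dom}\lambda,\sigma)$; and
- for every internal transition $(q,\sigma,q')$ with $\lambda(q)$ defined and nonempty, $\lambda'(q')=\lambda(q)$ and the transition has no colour in $\lambda(q)$.

The states of the automaton $\mathcal C$ are the triples $(\lambda,(E,j),B)$ with $B\subseteq\lambda^{-1}(E)$. Here $\lambda^{-1}(E)$ is the set of states whose label equals $E$.

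A state is initial if $\operatorname{dom}\lambda=I$ and $B=\emptyset$. It is accepting if $B=\emptyset$. On reading $\sigma$, the automaton chooses $\lambda'$ with $\lambda\xrightarrow{\sigma}\lambda'$ and proceeds as follows.

- If $B=\emptyset$, it moves to the next test $(E',j')$ and sets $B'=\lambda'^{-1}(E')$.
- If $B\neq\emptyset$, it keeps the test and sets
$$B'=\{q'\in\lambda'^{-1}(E):(q,\sigma,q')\in D_{E,j}\text{ for some }q\in B\}.$$

For a fixed test, each $q\in Q$ is unlabelled, or lies in $B$, or lies outside $B$ and has one of $w$ labels. So $\mathcal C$ has at most $\mu w(w+2)^n$ states.

**No word is accepted by both automata.** Suppose $\mathcal C$ has an accepting run on a word on which $\mathcal A$ has an accepting run $\rho$. Eventually $\rho$ stays in one component $R$. Nonempty labels persist along internal transitions, so the label of $\rho$ is eventually a constant $E$. The limit set $X$ of $\rho$ is disjoint from $E$.

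If $R$ is deterministic, then $X$ is contained in a member of $\mathrm{Max}(\Gamma\setminus E)$. Otherwise $E=\emptyset$ and (∗) applies. In both cases there is a $j$ such that $\rho$ eventually uses only transitions of $D_{E,j}$.

The accepting run of $\mathcal C$ starts the test $(E,j)$ infinitely often. At a sufficiently late start, $\rho$ enters $B$ and never leaves it. Then $B$ is never empty again, a contradiction.

**Every word rejected by $\mathcal A$ is accepted by $\mathcal C$.** Fix such a word, and fix a certificate $E_X\in\mathcal E$ for each rejecting set $X$. We define a labelling $\lambda_t$ on the states reachable at time $t$.

Let $q$ be such a state in a deterministic component. There is at most one infinite path of internal transitions from $q$ on the remaining input. If this path exists, it is the tail of a run, so its limit set $X$ is rejecting. If the path also sees no colour of $E_X$, put $\lambda_t(q)=E_X$. Give every other reachable state the label $\emptyset$.

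A path and its tails have the same limit set, so consecutive labellings satisfy the transition rule. They therefore define a run of $\mathcal C$. Moreover, a run of $\mathcal A$ that eventually stays in a deterministic component, with limit set $X$, eventually has label $E_X$. This is because $X\cap E_X=\emptyset$.

Suppose $B$ is nonempty from some time on. Then the test is eventually a constant $(E,j)$. By König's lemma there is an infinite path through the successive sets $B$ that uses only transitions of $D_{E,j}$. This path stays in one component $R$, has constant label $E$, and is the tail of a run of $\mathcal A$.

If $R$ is not deterministic, the path is accepting by (∗), a contradiction. If $R$ is deterministic, its limit set $X$ satisfies $E=E_X$ and $X\subseteq A\subseteq\Gamma\setminus E$ for some accepting $A$. This contradicts the definition of a certificate. Hence $B$ is empty infinitely often. ∎

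## 4. The lower bound

A *fooling family* of size $\phi\ge1$ for $\alpha$ consists of chains of a common length $L\ge1$,
$$\emptyset=Z_i^0\subseteq Z_i^1\subseteq\dots\subseteq Z_i^L=X_i\subseteq\Gamma\qquad(0\le i<\phi),$$
with two properties.

- **(F1)** $X_0$ is accepting, and $X_i$ is rejecting for $i\ge1$.
- **(F2)** Any two distinct indices can be named $i$ and $j$ so that $i\ne0$ and $X_i\cup Z_j^d$ is accepting for some $d$.

In this section the complement automaton may have any acceptance condition given by a family of *accepting sets of transitions*. A run accepts if the set of transitions it takes infinitely often belongs to the family. This includes all Emerson–Lei and Muller conditions. Call the automaton *monotone* if the family is closed under supersets. Büchi and generalized Büchi automata are monotone.

**Proposition 4.** Suppose $\alpha$ has a fooling family of size $\phi$. For every $n\ge1$ there is an automaton $\mathcal A_n$ with condition $\alpha$, with $n+1$ states, $|\Gamma|+3$ letters and only deterministic components, such that every automaton $\mathcal B$ for its complement has at least
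$$\frac{(\phi+2)^n}{2(n+1)^\phi}$$
states. If $\mathcal B$ is monotone, it has at least $\frac12(\phi+2)^n$ states.

### 4.1 The witness automaton

The states of $\mathcal A_n$ are an initial state $s$ and the *positions* $[n]=\{1,\dots,n\}$. The alphabet is $\{a,b,\#\}\cup\Gamma$. The transitions are as follows.

- The state $s$ has a loop on every letter, coloured with one fixed rejecting set. It also has a $\#$-transition to position $1$.
- The letters $a$ and $b$ act on $[n]$ as two permutations that generate the symmetric group.
- A letter $c\in\Gamma$ fixes every position. Its loop at position $1$ has colour set $\{c\}$.
- The letter $\#$ fixes positions $2,\dots,n$ and has no transition from position $1$.

Transitions have no colours other than those specified. Both components, $\{s\}$ and $[n]$, are deterministic.

Place $n$ *tokens* on the positions, with token $x$ starting at position $x$. The letters $a$ and $b$ move the tokens. We say that the letter $c$ *paints* the token at position $1$ with $c$, and that $\#$ *resets* that token. Painting and resetting do not move tokens.

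A run that leaves $s$ joins a token at one of its resets. It then follows that token, and blocks if the token is reset again. Hence:

> A word is accepted if and only if some token is reset at least once but only finitely often, and the colours with which it is painted infinitely often form an accepting set.

Call a finite word *neutral* if it induces the identity permutation. We can move token $x$ to position $1$, read one letter, and undo the permutation. This gives a neutral word $\#_x$ whose only effect is to reset $x$ once. It also gives neutral words whose only effect is to paint $x$ with a chosen colour. All words below are concatenations of neutral blocks, so each block starts with every token at its original position.

Fix an automaton $\mathcal B$ for the complement of $\mathcal A_n$. Let $P$ be its state set and $N=|P|$.

### 4.2 Hard words and marked times

Let $K=\{\bot,0,\dots,\phi-1\}$. Put $Z_\bot^d=Z_0^d$ and $X_\bot=X_0$. Fix a map $f:[n]\to K$, and call $f(x)$ the *kind* of token $x$. Define the following neutral words.

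- $u_0$ is a nonempty neutral word over $\{a,b\}$ whose prefixes induce all $n!$ permutations.
- For $1\le d\le L$, the word $y_d$ paints each token $x$ with exactly the colours of $Z^d_{f(x)}$ and resets no token.
- For $1\le d\le L$, put $u_d=y_d\,u_{d-1}^N$.
- $\iota$ is the concatenation of the words $\#_x$ with $f(x)\ne\bot$.
- The sequence $z_1,z_2,\dots$ runs cyclically through the words $\#_x$ with $f(x)=0$. If no token has kind $0$, every $z_t$ is empty.

By induction, $u_d$ paints token $x$ with exactly the colours of $Z^d_{f(x)}$ and resets no token. Put
$$\xi_f=\iota\,(u_L^N\,y_L\,z_1)\,(u_L^N\,y_L\,z_2)\cdots,$$
and call the bracketed factors *rounds*.

Tokens of kind $\bot$ are never reset. Tokens of kind $0$ are reset infinitely often. Tokens of kind $i\ge1$ are painted infinitely often with exactly the colours of the rejecting set $X_i$. So $\mathcal A_n$ rejects $\xi_f$. Fix an accepting run $\rho_f$ of $\mathcal B$ on $\xi_f$, and let $T_f$ be the set of transitions it takes infinitely often.

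Consider one round. At two of the $N+1$ block boundaries of $u_L^N$, the run $\rho_f$ is in the same state. So there is a time interval $J_L$ during which $\rho_f$ traverses a cycle and reads a positive power of $u_L$. This interval contains a factor $u_{L-1}^N$, to which the same argument applies. Continuing, we get nested intervals
$$J_0\subseteq J_1\subseteq\dots\subseteq J_L,$$
where during $J_d$ the run traverses a cycle and reads a positive power of $u_d$.

Fix such intervals in every round, and call the times in $J_0$ *marked*. In each round, every one of the $n!$ placements of the tokens occurs at a marked time.

### 4.3 The product graph

Let $G$ be the directed multigraph on $P\times[n]$ with an edge $(p,q)\to(p',q')$ for each transition $(p,\sigma,p')$ of $\mathcal B$ and each transition $(q,\sigma,q')$ of $\mathcal A_n$ on the same letter. The edge *uses* the first transition and has the colours of the second.

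A vertex $(p,q)$ is *reachable* if some finite word leads $\mathcal B$ from an initial state to $p$ and leads $\mathcal A_n$ from $s$ to $q$. We have:

> **(S)** No nonempty closed walk through a reachable vertex both has an accepting colour set and uses an accepting set of transitions of $\mathcal B$.

Indeed, reaching the vertex and repeating such a walk forever would give a word accepted by both automata.

As $\rho_f$ reads $\xi_f$, each token *occupies* the vertex formed by the current state of $\rho_f$ and the token's position. It traces a walk in $G$ that is broken only at its own resets. After $\iota$, a token of kind other than $\bot$ occupies only reachable vertices, since $\mathcal A_n$ can join it at its latest reset.

Discard finitely many initial rounds from consideration, so that in the remaining rounds:

- $\rho_f$ uses only transitions of $T_f$; and
- each token occupies only vertices that it occupies infinitely often.

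From now on, rounds and marked times refer to the remaining rounds.

**Lemma 5.** Suppose a token of kind $i$ occupies $v$ at a marked time of $\rho_f$.

(a) For each $d$, some closed walk through $v$ has colour set $Z_i^d$ and uses only transitions of $T_f$.

(b) If $i\ne0$, some closed walk through $v$ has colour set $X_i$ and uses exactly the transitions of $T_f$.

*Proof.* For (a), take the token's walk during the interval $J_d$ of the same round. It is unbroken because $u_d$ has no resets. It is closed because $\rho_f$ traverses a cycle and $u_d$ is neutral.

For (b), the token is never reset again, and it returns to $v$ infinitely often. Take its walk from the marked time to a sufficiently late return. ∎

**Lemma 6.** Suppose $v$ is occupied by a token of kind $i$ at a marked time of $\rho_f$, and by a token of kind $j$ at a marked time of $\rho_{f'}$. If $f=f'$ or $\mathcal B$ is monotone, then $i=j$.

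*Proof.* Suppose $i\ne j$. At least one of the two kinds differs from $\bot$, so $v$ is reachable. If one of them is $\bot$, then Lemma 5(b) contradicts (S), since $X_\bot$ is accepting.

Otherwise, by (F2) and symmetry, we may assume that $i\ne0$ and that $X_i\cup Z_j^d$ is accepting. Concatenate the walk of Lemma 5(b) for the first token with the walk of Lemma 5(a) for the second. The result has colour set $X_i\cup Z_j^d$. The transitions it uses form a set $T_f\cup T'$ with $T'\subseteq T_{f'}$. Under either hypothesis this set is accepting, which contradicts (S). ∎

### 4.4 The cost of the breakpoint

The *layout* at a given time is the map $[n]\to K$ that sends each position to the kind of the token there. Call two maps $[n]\to K$ *equivalent* if they take each value equally often, and choose one representative of each class.

For a map $g$ with representative $f$, let $P_g$ be the set of states visited by $\rho_f$ at marked times with layout $g$. Applying Lemma 6 at a position where two layouts differ gives:

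> **(D)** If $g\ne g'$, then $P_g\cap P_{g'}=\emptyset$, provided that $g$ and $g'$ are equivalent or $\mathcal B$ is monotone.

**Lemma 7.** If $m=|g^{-1}(0)|$, then $|P_g|\ge\max(1,2^m-2)\ge2^{m-1}$.

*Proof.* Let $f$ be the representative of $g$. Every placement occurs at a marked time, so $P_g$ is nonempty. We may therefore assume $m\ge2$. In the rest of this proof, "token" means "token of kind $0$".

Let $H$ be the spanning subgraph of $G$ consisting of the edges that use transitions of $T_f$ and have all their colours in $X_0$. Number the strongly connected components of $H$ with distinct natural numbers, so that the number never increases along an edge. The *rank* of a vertex is the number of its component. The rank of a token is the rank of the vertex it occupies.

Between its resets a token moves in $H$, so its rank does not increase. During an interval $J_0$ its walk is closed, so its rank is constant. Let
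$$r_t(1)\le r_t(2)\le\dots\le r_t(m)$$
be the ranks of the $m$ tokens during the interval $J_0$ of round $t$. Call $j$ a *gap* of $r_t$ if $r_t(j)<r_t(j+1)$.

**Claim.** Every $j\in\{1,\dots,m-1\}$ is a gap of some $r_t$.

Suppose instead that $r_t(j)=r_t(j+1)$ for all $t$. Choose a marked time $\tau_t$ in each round. At time $\tau_t$, at least $j+1$ tokens have rank at most $r_t(j)$. Exactly one token is reset between $\tau_t$ and $\tau_{t+1}$. So at least $j$ tokens are not reset and have rank at most $r_t(j)$ throughout this interval. Hence $r_{t+1}(j)\le r_t(j)$, and $r_t(j)$ is eventually a constant $\theta$.

For large $t$, at most $j-1$ tokens have rank below $\theta$ at time $\tau_{t+1}$. One of the $j$ tokens just found therefore has rank exactly $\theta$ throughout $[\tau_t,\tau_{t+1}]$. Its walk during this interval lies in the component $C$ of $H$ numbered $\theta$.

The token may depend on $t$, but $C$ does not. Each of these walks has colour set $X_0$, because its interval contains a factor $y_L$. The intervals cover a suffix of $\rho_f$, so together the walks use all of $T_f$. Their vertices are reachable. A closed walk in $H$ through all edges of $C$ thus has colour set $X_0$, uses exactly $T_f$, and visits a reachable vertex. This contradicts (S) and proves the claim.

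**Counting.** The *profile* of $p\in P_g$ is the vector $(\operatorname{rank}(p,q))_{q\in g^{-1}(0)}$. During each interval $J_0$, all placements occur and every token keeps its rank. So every rearrangement of every vector $r_t$ is the profile of some state in $P_g$.

Let $r$ be a sorted vector with nonempty gap set $\Delta$, and let $M(r)$ be its number of distinct rearrangements. Fix $j\in\Delta$. Suppose the first $j$ entries take $h_1$ distinct values and the others take $h_2$, so that $h_1+h_2=|\Delta|+1$. We can choose the places of the $j$ smallest entries and then arrange the two parts independently. This gives
$$M(r)\ \ge\ \binom mj h_1h_2\ \ge\ \binom mj(h_1+h_2-1)\ =\ |\Delta|\binom mj .$$
Averaging over $j\in\Delta$ gives $M(r)\ge\sum_{j\in\Delta}\binom mj$.

Distinct sorted vectors have disjoint sets of rearrangements. Summing over the distinct vectors $r_t$ and using the claim, we obtain
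$$|P_g|\ \ge\ \sum_{j=1}^{m-1}\binom mj\ =\ 2^m-2. \qquad ∎$$

*Proof of Proposition 4.* Since $|K|=\phi+1$, Lemma 7 gives
$$\sum_{g:[n]\to K}|P_g|\ \ge\ \frac12\sum_{g:[n]\to K}2^{|g^{-1}(0)|}\ =\ \frac12(\phi+2)^n .$$
If $\mathcal B$ is monotone, all the sets $P_g$ are disjoint by (D), so $N$ is at least this sum.

In general, (D) shows that each equivalence class contributes at most $N$ to the sum. A class is determined by the multiplicities of the values $0,\dots,\phi-1$, so there are at most $(n+1)^\phi$ classes. Hence $N(n+1)^\phi\ge\frac12(\phi+2)^n$. ∎

## 5. Matching the bounds

### 5.1 Unate conditions

Let $\alpha$ be unate, and let $\Gamma^+$ be the set of colours in its Inf atoms. An atom of $\alpha$ is false under $X$ exactly when its colour lies in the symmetric difference $X\triangle\Gamma^+$.

Call $F\subseteq\Gamma$ a *cut* if $F\triangle\Gamma^+$ is rejecting. In other words, falsifying exactly the atoms with colours in $F$ falsifies $\alpha$. Supersets of cuts are cuts. The empty set is not a cut, since some set is accepting. The *trace* of $F$ is $F\cap\Gamma^+$. Define
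$$\mathcal E_\alpha=\{\emptyset\}\cup\{F\cap\Gamma^+ : F\text{ is an inclusion-minimal cut}\}.$$

**Lemma 8.** The family $\mathcal E_\alpha$ is a cover, and $\alpha$ has a fooling family of size $|\mathcal E_\alpha|$. Moreover, $w(\alpha)=|\mathcal E_\alpha|$.

*Proof.* Let $X$ be rejecting. Choose a minimal cut $F\subseteq X\triangle\Gamma^+$, and let $E$ be its trace. Then $E\cap X=\emptyset$ and $F\setminus\Gamma^+\subseteq X$. Every $Y$ with $X\subseteq Y\subseteq\Gamma\setminus E$ therefore satisfies $F\subseteq Y\triangle\Gamma^+$, and so is rejecting. Thus $E$ certifies $X$, and $\mathcal E_\alpha$ is a cover.

List $\mathcal E_\alpha$ as $E_0=\emptyset,E_1,\dots,E_{\phi-1}$. Put $F_0=\emptyset$, and for $i\ge1$ choose a minimal cut $F_i$ with trace $E_i$. Take $L=2$ and
$$Z_i^1=\Gamma^+\setminus E_i,\qquad Z_i^2=X_i=F_i\triangle\Gamma^+ .$$
These are chains, and (F1) holds.

Name two distinct indices $i$ and $j$ so that $E_i\not\subseteq E_j$. Then $i\ne0$, and
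$$(X_i\cup Z_j^1)\triangle\Gamma^+=F_i\setminus(E_i\setminus E_j)\subsetneq F_i .$$
By minimality of $F_i$, the set $X_i\cup Z_j^1$ is accepting. This proves (F2).

Finally, $w\le\phi$ because $\mathcal E_\alpha$ is a cover. Propositions 3 and 4 give $\frac12(\phi+2)^n\le\mu w(w+2)^{n+1}$ for all $n$, so $\phi\le w$. ∎

**Proof of Theorem 2.** The upper bound is Proposition 3. For the lower bounds, apply Proposition 4 to $\mathcal A_{n-1}$ with the fooling family of Lemma 8. ∎

### 5.2 The standard conditions

Suppose each colour occurs in at most one atom, as in the standard conditions. Since transitions may carry several colours, any automaton can be put in this form without changing its states or the shape of its formula.

Let $e$ be the number of distinct nonempty traces of minimal cuts. Let $\varepsilon$ be $1$ if some minimal cut has empty trace, and $0$ otherwise. By Lemma 8, **the optimal base is $e+3$**.

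The minimal cuts of a conjunction are the minimal cuts of either conjunct. Those of a disjunction are the unions of one minimal cut from each disjunct. The two subformulas have disjoint colours, so $(e,\varepsilon)$ is computed by the following recursion:
$$
\begin{aligned}
\mathrm{Inf}(c)&\mapsto(1,0),\\
\mathrm{Fin}(c)&\mapsto(0,1),\\
\alpha_1\wedge\alpha_2&\mapsto\bigl(e_1+e_2,\ \max(\varepsilon_1,\varepsilon_2)\bigr),\\
\alpha_1\vee\alpha_2&\mapsto\bigl((e_1+\varepsilon_1)(e_2+\varepsilon_2)-\varepsilon_1\varepsilon_2,\ \varepsilon_1\varepsilon_2\bigr).
\end{aligned}
$$

This yields all but the last row of the table.

- A conjunction of $m$ Inf atoms has value $(m,0)$.
- A generalized Rabin pair is a conjunction of one Fin atom and $m$ Inf atoms, and has value $(m,1)$. A disjunction of $p$ such pairs has value $((m+1)^p-1,1)$.
- A generalized Streett pair is a disjunction of one Inf atom and $m$ Fin atoms, and has value $(1,0)$. A conjunction of $p$ such pairs has value $(p,0)$.
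- The parity condition is $\mathrm{Fin}(0)\wedge(\mathrm{Inf}(1)\vee(\mathrm{Fin}(2)\wedge\cdots))$, with innermost atom $\mathrm{Inf}(2p-1)$. Working outwards, each Fin atom sets $\varepsilon=1$, and each further Inf atom increases $e$ by one. So $e=p$.

### 5.3 Proof of Theorem 1

**Part 1.** Clearly $\gamma(h)\gamma(h')\le\gamma(h+h')$. We also have $\gamma(h)+\gamma(h')\le\gamma(h+h')$. For $h,h'\ge2$ this holds because the sum is at most the product. If one argument is $1$, it follows by increasing one factor of an optimal product for the other argument by one.

By induction, a formula with $\ell$ atoms has a disjunctive normal form with at most $\gamma=\gamma(\ell)$ terms.

Apply this to $\alpha$. Each term has at most one maximal model inside a given set $M$, namely $M$ with the term's Fin colours removed. Every member of $\mathrm{Max}(M)$ is such a model, so $\mu\le\gamma$.

Now apply it to $\neg\alpha$, which is also a formula with $\ell$ atoms. If $X$ satisfies one of its terms, then the set of Fin colours of that term certifies $X$. These sets together with $\emptyset$ form a cover, so $w\le\gamma+1$. Proposition 3 gives the bound.

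**Part 2.** Choose positive integers $h_i$ with sum $\ell$ and product $\gamma$. Using distinct colours, put
$$\alpha=\bigvee_i\ \bigwedge_{j=1}^{h_i}\mathrm{Inf}(c_{ij}).$$
The recursion gives $e=\gamma$, so $w=\gamma+1$. Theorem 2 gives the bound.

**Part 3.** Let $|\Gamma|=k$ and fix $c\in\Gamma$. Partition the subsets of $\Gamma$ into the $2^{k-1}$ pairs $\{S,S\cup\{c\}\}$ with $c\notin S$. An antichain meets each pair at most once, so $\mu\le2^{k-1}$.

If a pair has a rejecting member, the complement of its largest rejecting member certifies all its rejecting members. So $w\le2^{k-1}+1$, and Proposition 3 gives the upper bound.

For the lower bound, let $X$ be accepting exactly when $|\Gamma\setminus X|$ is even. Put $X_0=\Gamma$, and let $X_1,\dots,X_{2^{k-1}}$ be the rejecting sets. For each $i$, take a chain from $\emptyset$ to $X_i$ that adds one colour at a time, and pad it to length $k$ by repeating $X_i$. Then (F1) holds.

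Name two distinct indices $i$ and $j$ so that $X_j\not\subseteq X_i$. Then $i\ne0$. The first set $Z_j^d$ not contained in $X_i$ adds exactly one colour to $X_i$, so $X_i\cup Z_j^d$ is accepting. This is a fooling family of size $2^{k-1}+1$, and Proposition 4 applies. ∎

The lower bounds of Theorem 1 come from Proposition 4. Their bases are therefore also optimal for complements with arbitrary acceptance conditions.

## 6. Concluding remarks

For the Büchi condition, $\mathcal A_n$ is semi-deterministic and has a single accepting transition. Redirecting that transition to an accepting copy of position $1$ gives an equivalent state-based semi-deterministic automaton with one more state. Hence the $4^n$ bound of the NCSB construction [2] is optimal up to a constant factor, already over a four-letter alphabet.

For an individual condition that is not unate, Propositions 3 and 4 still apply, but I do not claim that they always match. Theorem 1 gives the exact worst-case base over all conditions, both by number of atoms and by number of colours. Determining the base for each non-unate condition separately remains open.
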